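\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}

\title[Julia sets of topological Collet--Eckmann endomorphisms]{Structure of Julia sets for topological Collet--Eckmann endomorphisms on $\PP^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
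\keywords{Julia set, Fatou disk, topological Collet--Eckmann condition, subhyperbolic endomorphism.}
\subjclass[2020]{37F80, 37F15, 32H50.}

\begin{document}

\begin{abstract}
Let $f$ be an endomorphism of $\PP^k$ and let $J_k$ be the support of its equilibrium measure. Suppose that $f$ satisfies the topological Collet--Eckmann (TCE) condition outside the basin of an attracting set. We prove that: 1. The complement of $J_k$ is an attracting basin. 2. No Fatou disk meets $J_k$. This extends Ji's structure theorem for post-critically finite maps on $\PP^2$ to every dimension, with no exceptional points and with no finiteness assumption on the post-critical set. The hypothesis holds whenever each critical component is preperiodic or lies in the basin of a proper attracting set. It is equivalent to exponential shrinking of pullbacks along $J_k$.

The hypothesis cannot be imposed on $J_k$ alone. In every dimension $k\geq2$ and every degree $d\geq2$ we construct a map for which $J_k$ is disjoint from the closure of the post-critical set, and yet meets a Siegel disk. This gives a negative answer to a problem on expanding sets discussed by Maegawa and by Ji.
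\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Throughout the paper $f$ is a holomorphic endomorphism of $\PP^k$, $k\geq1$, of degree $d\geq2$. We write $C(f)$ for its critical set and $PC(f)=\bigcup_{n\geq1}f^n(C(f))$. If $\omega$ is the Fubini--Study form, the forms $d^{-n}(f^n)^*\omega$ converge to the {\em Green current} $T$. Its support is the Julia set $J_1$. The support of the {\em equilibrium measure} $\mu=T^k$ is the {\em small Julia set} $J_k\subset J_1$. We refer to \cite{DS} for these notions.

A holomorphic map $\psi$ into $\PP^k$ is a {\em Fatou map} if $(f^n\circ\psi)_{n\geq0}$ is normal. The image of a non-constant Fatou map defined on the unit disk is a {\em Fatou disk}. One would like $J_k$ to be the place where $f$ repels in all directions, and the other points to drift towards an attracting set. In general this is too optimistic: for instance, Fatou disks may pass through $J_2$ \cite{Taflin}. Ji established such a picture in $\PP^2$ for {\em post-critically finite} (PCF) maps, that is, when $PC(f)$ is algebraic.

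\begin{theorem*}[Ji {\cite[Theorem 1.1]{Ji}}]
Let $f$ be a PCF map on $\PP^2$. Call a super-saddle cycle sporadic if it lies on no cycle of curves containing a critical component. Let $x$ be a point outside the stable manifolds of the sporadic cycles.

(1) If $x\in J_1\setminus J_2$, then $x$ is attracted by a cycle of curves containing a critical component.

(2) If $x\in J_2$, then $x$ lies on no Fatou disk.
\end{theorem*}

The proof builds on work of Ueda \cite{Ueda} and Le \cite{Le1}. The following recent results are the closest to our subject.

\medskip
1. Sun and Zhao \cite{SZ} proved that the Fatou set of a PCF map on $\PP^k$ consists of super-attracting basins. Astorg \cite{Astorg} had obtained this under additional assumptions.

\medskip
2. Sun and Zhao also showed that, at a periodic point of a PCF map, the directions with non-zero eigenvalue are tangent to a periodic subvariety which is transversally super-attracting. Hence sporadic cycles do not exist, and the exceptional set in the theorem above is empty. The application to Julia sets in $\PP^2$ is the subject of an appendix to \cite{SZ} by Ji.

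\medskip
3. Le \cite{Le2} proved that all non-zero eigenvalues of periodic points of PCF maps on $\PP^k$ have modulus larger than $1$.

\medskip
These results depend on the algebraicity of $PC(f)$, which is a very restrictive condition \cite{GTV}. Our purpose is to show that the two conclusions of Ji follow, in every dimension, from a much weaker and purely topological hypothesis.

\subsection{Attracting basins and pullbacks of balls}
A {\em trapping region} is an open set $U$, possibly empty, with $f(\overline U)\subset U$. It defines the {\em attracting set} $\cA=\bigcap_n f^n(U)$ and its {\em basin} $\cB(\cA)=\bigcup_n f^{-n}(U)$. We call $\cA$ {\em proper} if $\cA\neq\PP^k$. In that case $\cB(\cA)\cap J_k=\emptyset$.

We use the chordal distance $\dist(x,y)=\|x\wedge y\|/(\|x\|\|y\|)$, for which $\diam\PP^k=1$. A {\em pullback of order $n$} of a ball $B$ is a connected component $W$ of $f^{-n}(B)$. Its {\em degree} is that of the branched covering $f^n:W\to B$. We denote by $W_n(x,r)$ the pullback of order $n$ of $B(f^n(x),r)$ which contains $x$.

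\begin{definition*}
Let $K$ be a compact set with $f^{-1}(K)=K$.

(1) $f$ is TCE on $K$ if there are $r,\theta>0$ and integers $M,n_0\geq1$ such that
\[
\#\{1\leq m\leq n:\ W_m(x,r)\text{ has degree}\leq M\}\geq\theta n\qquad(x\in K,\ n\geq n_0).
\]

(2) $f$ has exponential shrinking on $K$ if there are $\delta,C>0$ and $\lambda>1$ such that
\[
\diam W_n(x,\delta)\leq C\lambda^{-n}\qquad(x\in K,\ n\geq0).
\]

We call $f$ a TCE map if it is TCE on $\PP^k\setminus\cB(\cA)$ for some proper attracting set $\cA$.
\end{definition*}

For $k=1$ this is the topological Collet--Eckmann condition of Przytycki and Rohde \cite{PR}. It weakens the semi-hyperbolicity of Carleson, Jones and Yoccoz \cite{CJY}, in which all pullbacks are required to have bounded degree. In dimension one it is known to be equivalent to exponential shrinking on the Julia set, see \cite{PRS}.

\subsection{Main results}

\begin{theorem}\label{main}
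Let $\cA$ be a proper attracting set of $f$, and suppose that $f$ is TCE on $K=\PP^k\setminus\cB(\cA)$. Then:

\medskip
(1) $\PP^k\setminus J_k$ is the basin of an attracting set. It is equal to $\cB(\cA)$ if every connected component of $\PP^k\setminus\cA$ meets $J_k$.

\medskip
(2) No Fatou disk meets $K$. In particular no Fatou disk meets $J_k$.

\medskip
(3) $f$ has exponential shrinking on $K$.
\end{theorem}

The main point is (2). For PCF maps, Fatou disks are excluded by extending them until their boundary lies in $PC(f)$, and then applying the Fatou--Riesz theorem to an equation of $PC(f)$ \cite{Le1,Ji}. Here no such equation exists. We use instead a maximum principle for Birkhoff averages of the potential of $T$.

The next theorem gives a sufficient condition in terms of critical orbits. An irreducible subvariety $V\neq\PP^k$ is {\em super-attracting} if for some $p\geq1$ and $C>0$
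\begin{equation}\label{sa}
f^p(V)=V\qquad\text{and}\qquad\dist(f^p(z),V)\leq C\dist(z,V)^2\quad(z\in\PP^k).
\end{equation}
The cycle of such a variety is an attracting set. As in dimension one, we call $f$ {\em subhyperbolic} if there is a proper attracting set $\cA_0$ such that each irreducible component of $C(f)$ is preperiodic or is contained in $\cB(\cA_0)$.

\begin{theorem}\label{subhyp}
Let $f$ be subhyperbolic, with $\cA_0$ as above. There are a finite union $\Sigma$ of cycles of super-attracting subvarieties and constants $r,M>0$ such that every pullback of a ball $B(y,r)$ with $y\notin\cB(\cA_0\cup\Sigma)$ has degree at most $M$. In particular $f$ is a TCE map.
\end{theorem}

Removing $\Sigma$ does not disconnect an open set, so the two theorems combine as follows.

\begin{corollary}\label{cor-sub}
Let $f$ be subhyperbolic. Then no Fatou disk meets $J_k$. If $\PP^k\setminus\cA_0$ is connected, then $\PP^k\setminus J_k=\cB(\cA_0)\cup\cB(\Sigma)$.
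\end{corollary}

PCF maps are the case $\cA_0=\emptyset$. If moreover $k=2$, then $\Sigma$ consists of super-attracting cycles of points, whose basins miss $J_1$, and of cycles of curves containing a critical component. So we recover Ji's theorem with empty exceptional set.

Both inclusions between the three classes of maps are strict. The map $(z,w)\mapsto(z^2+w+10,\,w^2+i)$ is subhyperbolic and not PCF. Its critical line $\{w=0\}$ is preperiodic and meets $J_2$, while $\{z=0\}$ has an infinite orbit converging to the line at infinity. Next, let $p$ be a Collet--Eckmann polynomial having a critical point with infinite orbit in its Julia set. Then $(p(z_1),\dots,p(z_k))$ is not subhyperbolic. It inherits exponential shrinking from $p$, so it is a TCE map by Theorem \ref{equiv} below.

In dimension one, conditions on critical orbits need only be imposed on the Julia set. It is natural to expect that Theorem \ref{main} remains true if $f$ is only TCE on $J_k$, or at least if only finitely many post-critical hypersurfaces come close to $J_k$. This is false.

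\begin{theorem}\label{example}
For all $k\geq2$ and $d\geq2$ there is an endomorphism $f$ of $\PP^k$ of degree $d$ such that:

\medskip
(1) $J_k\cap\overline{PC(f)}=\emptyset$. In particular $f$ is TCE on $J_k$, with $M=1$.

\medskip
(2) There is an invariant holomorphic disk $Y\subset J_1$, on which $f$ is conjugate to an irrational rotation, and which meets both $J_k$ and $J_1\setminus J_k$.

\medskip
(3) $Y$ meets the basin of no proper attracting set, and $f$ is not expanding on $J_k$.
\end{theorem}

After his Theorem 1.6, Ji \cite{Ji} records the problem of whether an invariant compact subset of $J_k$ disjoint from $\overline{PC(f)}$ must be expanding; see also Maegawa \cite{Maegawa}. Theorem \ref{example} gives a negative answer, even for $J_k$ itself.

\subsection{Some corollaries of the main results}
The hypothesis of Theorem \ref{main} is also necessary for its conclusion (3).

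\begin{theorem}\label{equiv}
The following are equivalent:

(a) $f$ is a TCE map;

(b) $f$ is TCE on $J_k$, and no Fatou disk meets $J_k$;

(c) $f$ has exponential shrinking on $J_k$.

\noindent In particular, (c) is invariant under topological conjugacy between endomorphisms of $\PP^k$.
\end{theorem}

Forn\ae ss and Sibony \cite{FS} asked whether $J_2$ is open in the non-wandering set. Ji studied this question, and characterized expanding sets, for PCF maps on $\PP^2$ \cite[Theorems 1.4 and 1.6]{Ji}. For TCE maps we obtain the following.

\begin{corollary}\label{cor-exp}
Let $f$ be a TCE map. Then $J_k$ is open in the non-wandering set. An invariant compact subset of $J_k$ is expanding if and only if it misses $C(f)$. There is $\lambda>1$ such that all eigenvalues of any cycle of period $p$ in $J_k$ have modulus at least $\lambda^p$.
\end{corollary}

\subsection{Outline of the paper}
Section 2 contains preliminaries, including a multivalued version of Ueda's normality theorem. Theorem \ref{subhyp} is proved in Section 3, Theorem \ref{main} in Section 4, and Theorem \ref{example} in Section 5. These three sections are independent of one another. Section 6 contains the proofs of Theorem \ref{equiv} and Corollary \ref{cor-exp}, and Section 7 lists what is left open.

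\section{Preliminaries}

\subsection{Attracting sets}
A finite union of attracting sets is an attracting set, and its basin is the union of the basins. We also need the following standard facts.

\begin{lemma}\label{attr}
(1) Let $\cA$ be an attracting set and $L$ a compact set disjoint from $\cA$. Every neighborhood of $\PP^k\setminus\cB(\cA)$ contains $f^{-n}(L)$ for all large $n$.

(2) Let $U_0$ be open, with $f^p(\overline{U_0})\subset U_0$ for some $p\geq1$. Then $\bigcup_{j<p}f^j\big(\bigcap_nf^{pn}(U_0)\big)$ is an attracting set. Its basin is the set of points whose orbit meets $U_0$.
\end{lemma}

\begin{proof}
(1) holds because compact subsets of the basin converge uniformly to $\cA$. For (2), choose open sets $f^p(\overline{U_0})\subset V_0\Subset\dots\Subset V_{p-1}=U_0$. As $f$ is an open map, $\bigcup_{j<p}f^j(V_j)$ is a trapping region. It has the stated attracting set and basin.
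\end{proof}

For Lebesgue almost every $y$, the measures $d^{-kn}(f^n)^*\delta_y$ converge to $\mu$ (Forn\ae ss--Sibony, see \cite{DS}). With Lemma \ref{attr}(1), this explains why the basin of a proper attracting set misses $J_k$. It also shows that
\begin{equation}\label{back}
J_k\subset S\quad\text{for every closed set $S$ with non-empty interior such that }f^{-1}(S)\subset S.
\end{equation}

\subsection{The Green function}
Let $F$ be a homogeneous lift of $f$ to $\CC^{k+1}$ and let $G=\lim d^{-n}\log\|F^n\|$. Then $G\circ F=d\,G$ and $G(tz)=G(z)+\log|t|$. The function
\[
\varphi=\log\|z\|-G(z)
\]
is well defined and continuous on $\PP^k$, and $T=\omega-dd^c\varphi$. If $\psi$ is a Fatou map, the forms $(f^n\circ\psi)^*\omega$ are locally uniformly bounded. Hence $\psi^*T=0$, as observed by Ueda. In other words,
\begin{equation}\label{psh}
dd^c(\varphi\circ\psi)=\psi^*\omega\qquad\text{for every Fatou map }\psi.
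\end{equation}

\subsection{Multivalued inverse branches}
Let $\BB_s\subset\CC^k\subset\PP^k$ be the Euclidean ball of radius $s$ about $0$, and let $\BB=\BB_1$. A {\em chart} is a map $\chi:\BB\to\PP^k$ of the form $\chi(b)=\iota(tb)$, with $\iota\in PU(k+1)$ and $0<t\leq1$. Its image is a ball centered at $\chi(0)$. Every ball of radius at most $1/2$ is the image of a chart.

Fix $q\geq1$. The product $(z_1,\dots,z_q)\mapsto z_1\cdots z_q$ embeds the space of unordered $q$-tuples of points of $\PP^k$ as a subvariety of $\PP(S^q\CC^{k+1})$. A {\em $q$-valued map} is a holomorphic map $\Phi$ from $\BB$ to this subvariety. Outside a proper analytic subset of $\BB$, it is locally a $q$-tuple of holomorphic maps to $\PP^k$, called its {\em determinations}. Its graph $\{(b,w):w\in\Phi(b)\}$ is an analytic set with at most $q$ irreducible components, each projecting onto $\BB$. See \cite[Appendix V]{Whitney} for symmetric powers.

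For $L\subset\BB$, let $\Phi(L)\subset\PP^k$ be the set of points occurring in the tuples $\Phi(b)$, $b\in L$. We put
\[
X_\Phi=\Phi(\overline{\BB}_{1/2}).
\]
This compact set depends continuously on $\Phi$, and $X_{f\circ\Phi}=f(X_\Phi)$. We will use repeatedly that a connected set covered by $q$ balls of radius $\varepsilon$ has diameter at most $2q\varepsilon$.

We call $\Phi$ an {\em inverse branch of order $n$ over the chart $\chi$} if $f^n(w)=\chi(b)$ whenever $w\in\Phi(b)$. For $q=1$ the next lemma is due to Ueda \cite[Theorem 2.1]{Ueda}. We adapt his proof.

\begin{lemma}\label{normal}
For fixed $q$, the $q$-valued inverse branches of all orders, over all charts, form a normal family.
\end{lemma}

\begin{proof}
The formula $G_q(z_1\cdots z_q)=\sum_iG(z_i)$ defines a continuous function on the non-zero products in $S^q\CC^{k+1}$, since the factors are unique up to order and up to scalars with product $1$. By homogeneity and compactness, $G_q-\log\|\cdot\|$ is bounded.

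Let $\Phi$ be an inverse branch of order $n$ over $\chi$. Choose a holomorphic lift $\widetilde\chi:\BB\to\CC^{k+1}$ of $\chi$ with $1\leq\|\widetilde\chi\|\leq2$. Line bundles on $\BB$ are trivial, so $\Phi$ has a holomorphic lift $\widetilde\Phi:\BB\to S^q\CC^{k+1}\setminus\{0\}$. Outside a proper analytic set we can locally write $\widetilde\Phi=\Psi_1\cdots\Psi_q$, with $\Psi_i$ holomorphic. Then $F^n\circ\Psi_i=a_i\widetilde\chi$, where $a_i$ is holomorphic and has no zero. Hence
\[
G_q\circ\widetilde\Phi-qd^{-n}\,G\circ\widetilde\chi=d^{-n}\sum_i\log|a_i|.
\]
The left side is continuous on $\BB$ and pluriharmonic off an analytic set. It is therefore the real part of a holomorphic function $\gamma$ on $\BB$. For the lift $e^{-\gamma}\widetilde\Phi$, the function $G_q$ is bounded in terms of $F$ and $q$ only. So the norm of this lift is uniformly bounded above and away from zero, and Montel's theorem applies.
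\end{proof}

The next lemma replaces the Koebe-type estimates of dimension one.

\begin{lemma}\label{schwarz}
Given $q$ and $\varepsilon>0$, there is $s\in(0,1/2)$ such that for every $q$-valued inverse branch $\Phi$ and every connected set $Y\subset\Phi(\BB_s)$,
\[
\diam Y\leq\varepsilon\diam X_\Phi.
\]
\end{lemma}

\begin{proof}
Let $\Delta=\diam X_\Phi$, which we may assume positive. It suffices to find $s$ such that every point of $\Phi(\BB_s)$ is within $\varepsilon\Delta/2q$ of a point of $\Phi(0)$. For the branches with $\Delta\geq1/2$, this follows from Lemma \ref{normal}.

If $\Delta<1/2$, move a point of $X_\Phi$ to $0\in\CC^k$ by a unitary map. On $\BB_{1/2}$, the map $\Phi/\Delta$ takes as values $q$-tuples $(w_i)$ of vectors of norm at most $2$. Such maps form an equicontinuous family, by Montel's theorem applied to the products $\prod_i(1,w_i)$. As the chordal distance is at most the Euclidean one, the claim follows.
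\end{proof}

\section{Location of points of unbounded ramification}

In this section $f$ is subhyperbolic and we prove Theorem \ref{subhyp}. Let $D$ be the union of the forward orbits of the preperiodic critical components. It is an algebraic hypersurface, possibly empty. After replacing a trapping region of $\cA_0$ by a preimage, we get a trapping region $U$ containing all other critical components. Let $N$ be a finite union of open balls which covers $\PP^k\setminus U$ and misses $f(\overline U)$. Then $N$ is semi-algebraic, $f^{-1}(N)\subset N$, and for every $n$ the critical values of $f^n$ in $N$ lie in $D$.

Write $\deg_xf^n$ for the local degree. For $y\in N$ put
\[
e(y)=\sup\{\deg_xf^n:\ n\geq0,\ f^n(x)=y\},\qquad E=\{y\in N:\ e(y)=\infty\}.
\]
We will show that $E$ lies in finitely many super-attracting subvarieties.

\subsection{Conical neighborhoods}
The use of cones over the post-critical set goes back to Ueda \cite[Lemma 3.8]{Ueda}. We need to control their size.

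Fix a Whitney stratification of $\PP^k$ by finitely many connected, smooth, locally closed algebraic subvarieties, such that $D$ is a union of strata (see \cite[Part I, Chapter 1]{GM}). Let $R(y)$ be the supremum of those $t\in[0,1/2]$ for which the restriction of $\dist(y,\cdot)^2$ to each stratum has no critical point in $B(y,t)\setminus\{y\}$. The function $R$ is semi-algebraic.

\begin{lemma}\label{cone}
(1) On each stratum, $R$ is locally bounded below by a positive constant.

(2) Suppose $0<t\leq R(y)$ and $B(y,t)\subset N$. Then each pullback of order $n$ of $B(y,t)$ contains exactly one point $x$ of $f^{-n}(y)$, and its degree is $\deg_xf^n$.
\end{lemma}

\begin{proof}
(1) Otherwise there are strata $S,S'$ and points $y_j\in S$, $z_j\in S'\setminus\{y_j\}$, both tending to some $y\in S$, such that $z_j$ is critical for $\dist(y_j,\cdot)^2|_{S'}$. In unitary affine coordinates centered at $y$,
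\[
\dist(y_j,z)^2=\frac{\|z-y_j\|^2+\|y_j\wedge(z-y_j)\|^2}{(1+\|y_j\|^2)(1+\|z\|^2)}.
\]
The gradient at $z_j$ is $2(z_j-y_j)+o(\|z_j-y_j\|)$. So, along a subsequence, the limit of the secants $y_jz_j$ is orthogonal to the limit of $T_{z_j}S'$. But the first limit is contained in the second, by Whitney's condition (b), or by smoothness if $S=S'$. This is a contradiction.

(2) The function $\dist(y,\cdot)^2:B(y,t)\setminus\{y\}\to(0,t^2)$ is proper and is a submersion on each stratum. By Thom's first isotopy lemma it has a trivialization preserving the strata. Put $B_s^*=B(y,s)\setminus(D\cup\{y\})$. Then $B_s^*\subset B_t^*$ is a homotopy equivalence for $0<s<t$.

Let $W$ be a pullback. The set $W\cap f^{-n}(B_t^*)$ is connected, and it is an unramified covering of $B_t^*$. Hence $W\cap f^{-n}(B_s^*)$ is connected for all $s$. For small $s$ this prevents $W$ from containing two preimages of $y$.
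\end{proof}

In the situation of (2) we have $e\leq e(y)$ on $B(y,t)$. By (1), this applies symmetrically to two nearby points of one stratum. So $e$ is constant on each {\em cell}, by which we mean a connected component of $S\cap N$ for a stratum $S$. There are finitely many cells, since $N$ is semi-algebraic.

\subsection{Critical periodic subvarieties}
Call an irreducible subvariety $V$ {\em critical periodic} if $f^p(V)=V$ and $V\subset C(f^p)$ for some $p\geq1$. For PCF maps on $\PP^2$ the next statement is \cite[Lemma 5.7]{Ueda}.

\begin{proposition}\label{location}
$E$ is contained in a finite union of critical periodic subvarieties which meet $N$.
\end{proposition}

\begin{proof}
Let $y\in E$. Among the cells contained in $E$ whose closure contains $y$, choose one, $Z$, of the largest dimension $m$. It suffices to show that the closure of the stratum containing $Z$ is critical periodic. There is an open neighborhood $O\subset N$ of $y$ such that $E\cap O$ meets only cells of dimension at most $m$.

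Let $\Bbbk\subset\CC$ be a countable algebraically closed field over which $f$ and the closures of the strata are defined. Call a point {\em general} if it lies on no $\Bbbk$-subvariety of dimension less than $m$. Preimages of general points are general. By Baire's theorem there is a general point $y'\in Z\cap O$.

Let $e_0$ be the largest finite value of $e$ and let $\nu$ be the number of strata. Choose $x$ and $n$ with $f^n(x)=y'$ and $\deg_xf^n>e_0d^{k(\nu+1)}$. Put $x_j=f^j(x)\in N$ for $0\leq j\leq n$. Let $j_0$ be the first index with $\deg_xf^{j_0}>e_0$. Then $x_j\in E$ for $j_0\leq j\leq n$. As local degrees of $f$ are at most $d^k$, we have $x_j\in C(f)$ for more than $\nu$ indices $j\in[j_0,n)$.

For $j\geq j_0$, let $V_j$ be the closure of the stratum of $x_j$. The cell of $x_j$ lies in $E$, so the finite map $f^{n-j}$ sends a neighborhood of $x_j$ in this cell into $E\cap O$. Hence $\dim V_j\leq m$. Since $x_j$ is general, $\dim V_j=m$, and every $\Bbbk$-subvariety containing $x_j$ contains $V_j$. It follows that $f(V_j)=V_{j+1}$, and that $V_j\subset C(f)$ whenever $x_j\in C(f)$.

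Two of the critical indices give the same variety $V_j$. This variety is periodic and lies in $C(f)$, and $V_n$ belongs to its cycle. So $V_n\supset Z$ is critical periodic.
\end{proof}

\subsection{Super-attracting subvarieties}
The variety $V'$ in the next proof is a version of the algebraic core of Sun and Zhao \cite{SZ}, from whom we also take the idea of studying the dynamics at the generic point of an invariant subvariety. Their theorem is for PCF maps, so we give a separate argument, based on an invariant valuation.

\begin{proposition}\label{core}
Every critical periodic subvariety meeting $N$ is contained in a super-attracting subvariety.
\end{proposition}

\begin{proof}
Let $V$ be a critical periodic subvariety of largest dimension containing the given one. We show that $V$ is super-attracting. Let $g=f^p$ satisfy $g(V)=V\subset C(g)$. Fix an affine chart of $\PP^k$ meeting $V$. For a homogeneous polynomial $H$, we write $\widehat H$ for its dehomogenization, and $|H(z)|$ for its modulus at a unit vector over $z$.

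\medskip
{\em Step 1: an invariant valuation.} Let $(\mathcal O,\mathfrak m)$ be the local ring of $\PP^k$ along $V$. It is regular, so the $\mathfrak m$-adic order is a valuation. Since $g(V)=V$, composition with $g$ preserves $\mathcal O$ and $\mathfrak m$. Hence $\ord(a\circ g^n)$ is non-decreasing in $n$, and we can define
\[
v(a)=\lim_{n\to\infty}\ord(a\circ g^n)\in\{0,1,\dots,\infty\}\qquad(a\in\mathcal O).
\]
We have $v(ab)=v(a)+v(b)$, $v(a+b)\geq\min(v(a),v(b))$ and $v(a\circ g)=v(a)$. So $\mathfrak p=\{v=\infty\}$ is a prime ideal, defining an irreducible variety $V'\supset V$ with $g(V')=V'$. Moreover $v$ induces a valuation of the field $\CC(V')$ which is non-negative on $\mathcal O/\mathfrak p$.

\medskip
{\em Step 2: $V'=V$.} Suppose not. Then $V'\not\subset C(g)$ by maximality, and therefore $V'\not\subset C(g^n)$ for all $n$. Let $S$ be the stratum containing a dense Zariski open subset of $V'$. Choose a homogeneous polynomial $H$ vanishing on $V'\setminus S$ but not identically on $V'$. By Lemma \ref{cone}(1), the semi-algebraic function
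\[
t\longmapsto\inf\{R(y):\ y\in V',\ |H(y)|\geq t\}
\]
is positive for small $t>0$. It is therefore bounded below by a power of $t$ near $0$ \cite[Section 2.6]{BCR}. Thus $R\geq c|H|^\ell$ on $V'$, for some $c>0$ and some integer $\ell\geq1$.

Fix $n\geq1$. As $V$ meets $N$, there is $x_0\in V$ such that $x_0$ and $g^n(x_0)$ lie in the affine chart and $g^n(x_0)\in N$. Let $x\in V'\setminus C(g^n)$ be close to $x_0$, let $y=g^n(x)$, and suppose $H(y)\neq0$. After decreasing $c$, independently of $x$, the ball $B(y,c|H(y)|^\ell)$ lies in $N$. By Lemma \ref{cone}(2), its pullback by $g^n$ containing $x$ has degree one. Lemma \ref{normal} with $q=1$ bounds the derivative at $0$ of the corresponding inverse branch. We obtain
\[
|\Jac g^n(x)|\geq c'|H(g^n(x))|^{k\ell}\qquad\text{for $x\in V'$ near $x_0$},
\]
with $c'>0$.

Let $\Delta_n\in\mathcal O$ be the Jacobian determinant of $g^n$ in the affine chart. We have shown that the rational function $(\widehat H\circ g^n)^{k\ell}/\Delta_n$ on $V'$ is bounded near $x_0$. It is thus regular on the normalization at all points over $x_0$. So it is integral over the local ring of $V'$ at $x_0$, and a fortiori over $\mathcal O/\mathfrak p$. Hence its valuation is non-negative.

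Now $\Delta_n=\prod_{j<n}\Delta_1\circ g^j$, and $\Delta_1\in\mathfrak m$ because $V\subset C(g)$. Therefore
\[
n\leq n\,v(\Delta_1)=v(\Delta_n)\leq k\ell\,v(\widehat H\circ g^n)=k\ell\,v(\widehat H).
\]
The right side is finite, as $\widehat H\notin\mathfrak p$, and it does not depend on $n$. This is a contradiction.

\medskip
{\em Step 3: conclusion.} Let $H_1,\dots,H_l$ be homogeneous equations of $V$. By \L ojasiewicz's inequality, $\dist(z,V)^a\leq C\max_i|H_i(z)|$ for some integer $a\geq1$. By Step 2, $v(\widehat H_i)=\infty$. So for large $n$ each polynomial $H_i\circ F^{pn}$ vanishes to order at least $2a$ on a dense subset of the cone over $V$. By continuity of its derivatives, it does so on the whole cone. Taylor's formula gives $|H_i(g^n(z))|\leq C'\dist(z,V)^{2a}$, and \eqref{sa} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subhyp}]
By Propositions \ref{location} and \ref{core}, $E$ lies in a finite union $\Sigma$ of cycles of super-attracting subvarieties. Each cycle is an attracting set, by \eqref{sa} and Lemma \ref{attr}(2). So $\cA_0\cup\Sigma$ is an attracting set, and it is proper because $\Sigma$ is nowhere dense.

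The complement $K$ of its basin is a compact subset of $N\setminus E$. By Lemma \ref{cone}, each $y\in K$ is the center of a ball all of whose pullbacks have degree at most $e(y)<\infty$. Finitely many of these balls cover $K$. For small $r$, every ball $B(y,r)$ with $y\in K$ lies in one of them.
\end{proof}

\section{Structure of the Julia sets}

In this section we prove Theorem \ref{main}. There are two steps. We first exclude Fatou disks (Theorem \ref{nodisk}). We then show that, in their absence, pullbacks shrink exponentially (Theorem \ref{shrink}).

To begin with, $K$ is any compact set with $f^{-1}(K)=K$ on which $f$ is TCE, with constants $r,\theta,M,n_0$. The condition persists when $r$ decreases, so we take $r\leq1/2$. When $K=\PP^k\setminus\cB(\cA)$, we also take $r<\dist(K,\cA)$. For $x\in K$ let
\[
\cT(x)=\{n\geq1:\ W_n(x,r)\text{ has degree}\leq M\}.
\]

\subsection{Limits of inverse branches}
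Put $q=M!$. Let $\cI_n$ be the set of $q$-valued inverse branches $\Phi$ of order $n$ such that $X_\Phi$ is connected and the chart has image $B(y,\rho)$ with $y\in K$ and $\rho\leq r$. Composition with $f$ sends $\cI_n$ into $\cI_{n-1}$.

Let $\cL$ be the set of limits of sequences $\Phi_j\in\cI_{n_j}$ with $n_j\to\infty$. By Lemma \ref{normal}, $\cL$ is compact. If $\Phi\in\cL$, then $f\circ\Phi\in\cL$, the set $X_\Phi$ is connected, and $\Phi(0)\subset K$.

\begin{lemma}\label{branch}
To each $x\in K$ and $n\in\cT(x)$ one can attach $\Phi_{x,n}\in\cI_n$ so that the sets $X_{x,n}=X_{\Phi_{x,n}}$ have the following property. For every $\varepsilon>0$ there is $s(\varepsilon)>0$, independent of $x$ and $n$, such that every connected set $Y\ni x$ with $\diam f^n(Y)<s(\varepsilon)$ satisfies
\[
Y\subset X_{x,n}\qquad\text{and}\qquad\diam f^m(Y)\leq\varepsilon\diam f^m(X_{x,n})\quad(0\leq m\leq n).
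\]
\end{lemma}

\begin{proof}
Let $\chi$ be a chart with image $B(f^n(x),r)$. For $0\leq i\leq M$, put $\chi_i(b)=\chi(2^{-i}b)$, and let $W^i$ be the pullback of order $n$ of $\chi_i(\BB)$ containing $x$. The degrees of the $W^i$ are non-increasing and lie between $1$ and $M$. So $W^i$ and $W^{i+1}$ have the same degree for some $i<M$. Then $W^{i+1}$ is the whole preimage of $\chi_{i+1}(\BB)$ in $W^i$.

Let $\Phi_{x,n}(b)$ be the fiber of $f^n|_{W^i}$ over $\chi_i(b)$, counted with multiplicity and repeated so as to have $q$ points. This map is continuous, and holomorphic off the critical values, so it is holomorphic. The set $X_{x,n}$ is the closure of $W^{i+1}$, hence connected.

Take $s$ from Lemma \ref{schwarz}, and let $s(\varepsilon)$ be the radius of the ball $\chi_M(\BB_s)$. A set $Y$ as in the statement lies in $W^i$, and therefore in $\Phi_{x,n}(\BB_s)$. It remains to apply Lemma \ref{schwarz} to $f^m\circ\Phi_{x,n}$.
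\end{proof}

From now on we put $s_0=s(1/2)$.

\begin{lemma}\label{limit}
(1) Given a compact set $L\subset\BB$ and $\varepsilon>0$, there is $\eta>0$ with the following property. If $\Phi\in\cL$, if $B$ is a ball of radius $\eta$ centered in $L$, and if $Y\subset\Phi(B)$ is connected, then $\diam f^n(Y)\leq\varepsilon$ for all $n\geq0$. In particular the determinations of $\Phi$ are Fatou maps.

(2) If $\Phi\in\cL$ and $X_\Phi$ is not a point, then every point of $\Phi(\BB)$ lies on a Fatou disk.
\end{lemma}

\begin{proof}
(1) The maps $f^n\circ\Phi$ belong to the equicontinuous family $\cL$. So for small $\eta$ the set $f^n(\Phi(B))$ is covered by $q$ balls of radius $\varepsilon/2q$.

(2) Let $\Gamma_1,\dots,\Gamma_l$ be the irreducible components of the graph of $\Phi$, and let $\pi$ be the projection to $\PP^k$. Let $w\in\Phi(\BB)$. Suppose that $\pi$ is constant on each $\Gamma_i$ with $w\in\pi(\Gamma_i)$. The set $X_\Phi$ is the union of the non-empty compact sets $\pi(\Gamma_i\cap(\overline\BB_{1/2}\times\PP^k))$, so $w$ is then an isolated point of $X_\Phi$. This is impossible, since $X_\Phi$ is connected and not a point.

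Thus $w\in\pi(\Gamma_i)$ for some $i$ such that $\pi|_{\Gamma_i}$ is not constant. Choose a holomorphic disk in $\Gamma_i$ which meets the proper analytic subset $\pi^{-1}(w)\cap\Gamma_i$ without being contained in it. By (1), its projection is a Fatou disk through $w$.
\end{proof}

The images of a Fatou disk may be very small. The next lemma enlarges the disk until its images have a definite size at the times in $\cT(x)$.

\begin{lemma}\label{grow}
If $x\in K$ lies on a Fatou disk, there is $\Phi\in\cL$ with $x\in X_\Phi$ and
\[
\liminf_{n\in\cT(x),\ n\to\infty}\diam f^n(X_\Phi)\geq s_0.
\]
\end{lemma}

\begin{proof}
For a compact connected set $Y\ni x$, let $\sigma(Y)$ be the lower limit of $\diam f^n(Y)$ along $\cT(x)$. If $\sigma(Y)=0$, then Lemma \ref{branch} with $m=0$ gives $\diam Y\leq\varepsilon$ for every $\varepsilon$. So $\sigma(Y)>0$ unless $Y$ is a point.

Suppose $\sigma(Y)<s_0$. Choose $n_j\to\infty$ in $\cT(x)$ such that $\diam f^{n_j}(Y)<s_0$ and $\Phi_{x,n_j}$ converges to some $\Phi\in\cL$. Passing to the limit in Lemma \ref{branch}, we get $Y\subset X_\Phi$ and
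\[
\diam f^m(X_\Phi)\geq2\diam f^m(Y)\qquad\text{for all }m\geq0.
\]
Hence $\sigma(X_\Phi)\geq2\sigma(Y)$.

A small closed piece $Y$ of the Fatou disk around $x$ satisfies $0<\sigma(Y)<s_0$. We replace $Y$ by $X_\Phi$ and repeat. After finitely many steps $\sigma\geq s_0$.
\end{proof}

\subsection{Absence of Fatou disks}

\begin{theorem}\label{nodisk}
If $K=\PP^k\setminus\cB(\cA)$ for a proper attracting set $\cA$, then no Fatou disk meets $K$.
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the set of points of $K$ which lie on a Fatou disk, and suppose $\mathcal F\neq\emptyset$. By the choice of $r$ and Lemma \ref{attr}(1), we have $\Phi(\BB)\subset K$ for all $\Phi\in\cL$. This is the only place where we use that $K$ is the complement of a basin. With Lemma \ref{limit}(2) it gives
\begin{equation}\label{inF}
\Phi(\BB)\subset\mathcal F\qquad\text{if $\Phi\in\cL$ and $X_\Phi$ is not a point.}
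\end{equation}
For a continuous function $u$ on $\BB$, let $I(u)$ be the mean of $u$ on the sphere $\|b\|=3/4$, minus $u(0)$.

\medskip
{\em Step 1: a uniform gain.} For $\Phi\in\cL$ put $\varphi_\Phi(b)=\sum_{w\in\Phi(b)}\varphi(w)$, with multiplicities. This function is continuous. By \eqref{psh}, off an analytic set we have $dd^c\varphi_\Phi=\sum_i\psi_i^*\omega$, where the $\psi_i$ are the determinations. So $\varphi_\Phi$ is plurisubharmonic (psh), and $I(\varphi_\Phi)\geq0$.

If $I(\varphi_\Phi)=0$, then $\varphi_\Phi$ is harmonic in $\BB_{3/4}$. All determinations are then locally constant there, so $\Phi$ is constant on $\BB_{3/4}$, and the connected set $X_\Phi$ is a point. By compactness of $\cL$ there is therefore $c>0$ such that
\begin{equation}\label{gain}
I(\varphi_\Phi)\geq c\qquad\text{whenever $\Phi\in\cL$ and $\diam X_\Phi\geq s_0/2$.}
\end{equation}

\medskip
{\em Step 2: Birkhoff averages.} Fix a non-principal ultrafilter $\mathcal U$ on the positive integers, and define bounded functions on $\PP^k$ by
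\[
h_n=\frac1n\sum_{m=1}^n\varphi\circ f^m,\qquad h=\lim_{\mathcal U}h_n.
\]
For $\Phi\in\cL$, let $u^{\Phi,n}_1(b)\geq\dots\geq u^{\Phi,n}_q(b)$ be the values of $h_n$ at the points of $\Phi(b)$. These are continuous functions of $b$. Off an analytic set, $u_1^{\Phi,n}+\dots+u_j^{\Phi,n}$ is locally the maximum of the sums of $j$ of the psh functions $h_n\circ\psi_i$. So it is psh on $\BB$.

The functions $u_j^{\Phi,n}$ are equicontinuous, uniformly in $\Phi$ and $n$. Indeed, let $B$ be a ball as in Lemma \ref{limit}(1), and let $b,b'\in B$ lie off the exceptional analytic set. Join them in $B$ by a path avoiding this set. Continuing the determinations along the path matches the points of $\Phi(b)$ with those of $\Phi(b')$. By Lemma \ref{limit}(1), the orbits of two matched points stay within $\varepsilon$ of each other. So $|u_j^{\Phi,n}(b)-u_j^{\Phi,n}(b')|$ is at most the modulus of continuity of $\varphi$ at $\varepsilon$. By continuity this holds for all $b,b'\in B$.

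Consequently $u_j^{\Phi,n}$ converges along $\mathcal U$, locally uniformly, to a function $u_j^\Phi$. The numbers $u_1^\Phi(b)\geq\dots\geq u_q^\Phi(b)$ are the values of $h$ on $\Phi(b)$. The functions $u_j=u_j^\Phi$ are bounded and equicontinuous, uniformly in $\Phi$, and they satisfy:
\begin{enumerate}
\item[(i)] $u_1+\dots+u_j$ is psh for each $j$;
\item[(ii)] $\bigcup_ju_j(\overline\BB_{1/2})$ is an interval.
\end{enumerate}
For (ii), note that this set is the Hausdorff limit along $\mathcal U$ of the intervals $h_n(X_\Phi)$.

Now let $x\in\mathcal F$, and let $\Phi$ be given by Lemma \ref{grow}. By \eqref{gain}, $I(\varphi_{f^m\circ\Phi})\geq c$ for all large $m\in\cT(x)$, and this quantity is non-negative for every $m$. We have
\[
I(u_1+\dots+u_q)=\lim_{\mathcal U}\frac1n\sum_{m=1}^nI(\varphi_{f^m\circ\Phi}).
\]
So the TCE condition gives, for this $\Phi$,
\begin{enumerate}
\item[(iii)] $I(u_1+\dots+u_q)\geq c\theta$.
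\end{enumerate}

\medskip
{\em Step 3: the maximum principle.} Let $h^*=\sup_{\mathcal F}h$. Choose $x_i\in\mathcal F$ with $h(x_i)\to h^*$, and let $\Phi_i$ be given by Lemma \ref{grow} for $x_i$. Along a subsequence, $u_j^{\Phi_i}$ converges locally uniformly to a function $u_j$, for each $j$. The limits $u_1\geq\dots\geq u_q$ satisfy (i), (ii) and (iii). By \eqref{inF}, $u_1\leq h^*$ on $\BB$. Since $x_i\in X_{\Phi_i}$, the interval in (ii) contains $h^*$.

By (iii), the $u_j$ are not all identically $h^*$. Let $j$ be the first index with $u_j\not\equiv h^*$. The preceding functions are constant, so $u_j$ is psh by (i). By the maximum principle, $u_j<h^*$ on $\BB$. Hence $u_j,\dots,u_q$ are at most $h^*-\varepsilon$ on $\overline\BB_{1/2}$, for some $\varepsilon>0$. The set in (ii) thus contains $h^*$ and a number at most $h^*-\varepsilon$, but no number in $(h^*-\varepsilon,h^*)$. This is a contradiction.
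\end{proof}

\subsection{Exponential shrinking}
Once Fatou disks are excluded, we can follow the telescoping argument of Przytycki and Rohde \cite{PR}, with Lemma \ref{branch} in place of moduli of annuli.

\begin{theorem}\label{shrink}
Let $K$ be a compact set with $f^{-1}(K)=K$ on which $f$ is TCE. If no Fatou disk meets $K$, then $f$ has exponential shrinking on $K$.
\end{theorem}

\begin{proof}
For $\Phi\in\cL$ we have $\Phi(0)\subset K$, so $X_\Phi$ is a point by Lemma \ref{limit}(2). By Lemma \ref{normal} there is then $\ell\geq1$ such that $\diam X_\Phi<s_0$ for all $\Phi\in\cI_n$ with $n\geq\ell$.

Let $x\in K$, and let $m,m'\in\cT(x)$ with $m'\geq m+\ell$. Since $f^m\circ\Phi_{x,m'}\in\cI_{m'-m}$, we have $\diam f^m(X_{x,m'})<s_0$. Lemma \ref{branch}, at time $m$ and with $Y=X_{x,m'}$, gives
\[
\diam X_{x,m'}\leq\tfrac12\diam X_{x,m}.
\]
For $n\geq n_0$, let $m(x,n)$ be the largest element of $\cT(x)\cap[1,n]$. We apply the last inequality along every $\ell$-th element of $\cT(x)$, counted downwards from $m(x,n)$. With $\lambda=2^{\theta/\ell}$, this gives
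\begin{equation}\label{tele}
\diam X_{x,m(x,n)}\leq2\lambda^{-n}.
\end{equation}

Choose $n_1\geq n_0$ with $2\lambda^{-n_1}<s_0$. As $f$ is a finite map, there is $\delta>0$ such that $\diam W_n(x,\delta)<s_0$ for all $x\in K$ and $n<n_1$. We prove by induction that this bound holds for all $n$.

Let $n\geq n_1$ and $m=m(x,n)\geq1$. The set $f^m(W_n(x,\delta))=W_{n-m}(f^m(x),\delta)$ has diameter less than $s_0$, by the induction hypothesis. So $W_n(x,\delta)\subset X_{x,m}$ by Lemma \ref{branch}. By \eqref{tele},
\[
\diam W_n(x,\delta)\leq2\lambda^{-n}<s_0.
\]
This completes the induction and proves the theorem.
\end{proof}

\begin{lemma}\label{repeller}
If $f$ has exponential shrinking on $J_k$, then $\PP^k\setminus J_k$ is the basin of a proper attracting set.
\end{lemma}

\begin{proof}
Every pullback of a ball centered in $J_k$ meets $J_k$. So $\dist(f^n(z),J_k)<\delta$ implies $\dist(z,J_k)\leq C\lambda^{-n}$. Let $U_0=\{\dist(\cdot,J_k)>\delta/2\}$. It follows that $f^p(\overline{U_0})\subset U_0$ for large $p$, and that an orbit avoids $U_0$ exactly when it starts in $J_k$. We conclude by Lemma \ref{attr}(2).
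\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assertion (2) is Theorem \ref{nodisk}, and (3) then follows from Theorem \ref{shrink}. Since $J_k\subset K$, Lemma \ref{repeller} gives the first part of (1).

Assume that every component of $\PP^k\setminus\cA$ meets $J_k$. We must show $K\subset J_k$. Let $y\notin\cA$. By Lemma \ref{attr}(1), $f^{-m}(y)$ lies within $\delta/2$ of $K$ for some $m$. So $y$ is the center of a ball $B_y$ each of whose pullbacks of order $m$ lies in a ball $B(y',\delta)$ with $y'\in K$. By (3), the largest diameter of a pullback of order $n$ of $B_y$ tends to $0$.

Put $\rho_n(y)=\max\{\dist(x,J_k):f^n(x)=y\}$. Each pullback of $B_y$ maps onto $B_y$, so the oscillation of $\rho_n$ on $B_y$ tends to $0$. Also $\rho_n=0$ on $J_k$. By connectedness, $\rho_n\to0$ locally uniformly on each component of $\PP^k\setminus\cA$, hence uniformly on $K$. For $x\in K$ we get $\dist(x,J_k)\leq\rho_n(f^n(x))\to0$.
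\end{proof}

\section{A Siegel disk meeting the small Julia set}

In this section we prove Theorem \ref{example}. The map will have one inverse branch close to a linear map with a neutral eigenvalue, while all its other inverse branches are nearly constant. Here $\CC^k$ and $\CC^{k-1}$ carry the maximum norm.

\subsection{Construction of the map}
Let $\alpha=e^{\pi i(\sqrt5-1)}$ and
\[
L(u,v)=(\alpha u,v/3),\qquad(u,v)\in\CC\times\CC^{k-1}.
\]
There is $c>0$ such that, for $a,b\geq0$ with $a+b\geq2$, the number $\alpha^a3^{-b}$ is at distance at least $c/(a+b)$ from both $\alpha$ and $1/3$. So Siegel's linearization theorem applies to $L$. Its proof by majorants uses only $L$ and a bound for the map (see \cite{Poschel}), and gives the following uniform statement.

\begin{theorem*}[Siegel]
There is $\rho\in(0,1/2)$ with the following property. Let $g$ be holomorphic on the unit polydisk, with $g(0)=0$, $Dg(0)=L$ and $\|g-L\|\leq1$. Then the unique formal map $\Theta$ tangent to the identity with $\Theta\circ g=L\circ\Theta$ converges, and is bounded by $1$, on the polydisk of radius $2\rho$.
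\end{theorem*}

By Montel's theorem and uniqueness, $\Theta\to\mathrm{Id}$ locally uniformly when $g\to L$.

For $\varepsilon\neq0$, the polynomial map
\[
P_\varepsilon(z_1,\dots,z_k)=(z_1-\varepsilon^{d-1}z_1^d,\ \dots,\ z_k-\varepsilon^{d-1}z_k^d)
\]
extends to an endomorphism of $\PP^k$ of degree $d$. Let $\Gamma$ be the hyperplane at infinity. Let $Z\subset\Gamma$ be the finite set of points $[0:\zeta_1:\dots:\zeta_k]$, where $\zeta_i^d=\zeta_i$ and the $\zeta_i$ are not all zero.

With $\zeta=\varepsilon z$, the equation $z-\varepsilon^{d-1}z^d=y$ becomes $\zeta-\zeta^d=\varepsilon y$. Hence, over any fixed polydisk in $\PP^k\setminus\Gamma$ and for small $\varepsilon$, the map $P_\varepsilon$ has no critical value and has $d^k$ holomorphic inverse branches. As $\varepsilon\to0$, one branch tends uniformly to the identity, and each of the others tends uniformly to a point of $Z$.

We now change coordinates. Take a hyperplane $\Gamma'$ disjoint from $Z$, and affine coordinates $(u,v)$ on $\PP^k\setminus\Gamma'$ in which $\Gamma=\{v_1=1\}$. After rescaling $u,v_2,\dots,v_{k-1}$, we have
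\[
Z\subset\Omega:=\{|u|<\rho/8,\ \|v\|<3/2\}.
\]
All formulas below refer to the coordinates $(u,v)$, and affine maps are regarded as automorphisms of $\PP^k$. Let $A_\varepsilon$ be the affine map having the same value and differential as $P_\varepsilon$ at the origin. The origin is not on $\Gamma$, so $A_\varepsilon\to\mathrm{Id}$. We define
\[
f=L^{-1}\circ A_\varepsilon^{-1}\circ P_\varepsilon.
\]

Let $\Delta=\{|u|<2,\ \|v\|<2\}$. The compact set $L(\overline\Delta)$ misses $\Gamma$. So for small $\varepsilon$ the map $f$ has no critical value in $\Delta$, and all but one of its $d^k$ inverse branches on $\Delta$ take values in $\Omega$. The remaining branch $g$ satisfies $g(0)=0$ and $Dg(0)=L$, and $g\to L$ uniformly on $\Delta$ as $\varepsilon\to0$. Let $\Theta$ be its linearizing map, and let $\Theta_1$ be the first coordinate of $\Theta$.

\subsection{Proof of Theorem \ref{example}}
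Let $\Delta'=\{|u|<\rho,\ \|v\|<2\}$, and let $\Delta''$ be the polydisk of radius $3\rho/2$. Fix $m$ with $2\cdot3^{-m}<\rho$. For small $\varepsilon$ the following hold:
\begin{itemize}
\item $\|g-L\|<\rho/16$ on $\Delta$, and $g^m$ is defined on $\Delta'$ with values in $\Delta''$;
\item $\Theta\circ g=L\circ\Theta$ on $\Delta''$, the map $\Theta$ is injective on $\Delta''$, and $\Theta^{-1}$ is defined and within $\rho/16$ of the identity on the polydisk of radius $\rho$;
\item the function $\xi=\alpha^{-m}\Theta_1\circ g^m$ satisfies $|\xi-u|<\rho/16$ on $\Delta'$.
\end{itemize}
We fix such an $\varepsilon$. Note that $\xi(g(x))=\alpha\xi(x)$ whenever $x$ and $g(x)$ lie in $\Delta'$. Put
\[
O=\{x\in\Delta':|\xi|<\rho/2\},\qquad S=\{x\in\Delta':|\xi|\leq\rho/4,\ \|v\|\leq3/2\}.
\]
Then $O$ is open, $S$ is compact, and $\Omega\subset S\subset O$.

\medskip
(1) If $x\in O$, then $g(x)\in\Delta'\cap\{\|v\|<1\}$ and $|\xi(g(x))|=|\xi(x)|$. The other preimages of $x$ lie in $\Omega$. Therefore $f^{-1}(O)\subset O$ and $f^{-1}(S)\subset S$. As $O$ contains no critical value of $f$, the first inclusion gives $O\cap PC(f)=\emptyset$. By \eqref{back}, the second gives $J_k\subset S$. Hence $J_k\cap\overline{PC(f)}=\emptyset$, and all pullbacks of small balls centered in $J_k$ have degree one.

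\medskip
(2) Let $\psi(t)=\Theta^{-1}(t,0)$ for $|t|<\rho/2$, and let $Y$ be its image. We have $g(\psi(t))=\psi(\alpha t)$, so $f(\psi(t))=\psi(\alpha^{-1}t)$. Along $Y$, the differential $D\Theta$ conjugates $Df^n$ to $L^{-n}$, which is unbounded. So $Y\subset J_1$. Since $\xi(\psi(t))=t$, the points $\psi(t)$ with $|t|>\rho/4$ lie outside $S$, hence outside $J_k$.

On the other hand, take any $x\in J_k$. The points $g^n(x)$ lie in $J_k\subset S$. For $n\geq m$ they lie in $\Delta''$, and
\[
\Theta(g^n(x))=L^{n-m}\Theta(g^m(x)).
\]
The right side accumulates at some $(t,0)$ with $|t|=|\xi(x)|\leq\rho/4$. Thus $\psi(t)\in Y\cap J_k$.

\medskip
(3) Let $\cA$ be a proper attracting set. All points of $Y$ are recurrent, so $Y\cap\cB(\cA)=Y\cap\cA$. This set is open and closed in $Y$, and it misses $Y\cap J_k$. So it is empty. Finally, at a point of $Y\cap J_k$ the derivatives of $f^n$ in the direction of $Y$ are bounded. So $f$ is not expanding on $J_k$. \qed

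\section{Some corollaries of the main results}

\subsection{Characterization of TCE maps}
The last implication below uses the method of shadows from \cite{PR}. In dimension one that method rests on an estimate of Denker, Przytycki and Urba\'nski for the average distance of an orbit to the critical points. We use a volume estimate instead.

\begin{proof}[Proof of Theorem \ref{equiv}]
Theorem \ref{main} gives (a)$\Rightarrow$(b), and Theorem \ref{shrink} with $K=J_k$ gives (b)$\Rightarrow$(c). Assume (c). By Lemma \ref{repeller}, it suffices to show that $f$ is TCE on $J_k$.

We measure Jacobians in the Fubini--Study metric and put $\Lambda=\max|\Jac f|$. The smallest singular value of $Df(z)$ is at least a constant times $|\Jac f(z)|$, and the second derivatives of $f$ are bounded. So there is $\kappa>0$ such that $f$ is injective on $B(z,\kappa|\Jac f(z)|)$ for every $z$.

Fix $x\in J_k$ and $n\geq1$, and write $W_m=W_m(x,\delta)$. The integral of $|\Jac f^n|^2$ over $W_n$ is at least the volume of a ball of radius $\delta$. So there is $x'\in W_n$ with $|\Jac f^n(x')|\geq c$, where $c>0$ is independent of $x$ and $n$. Put
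\[
a_j=\log\frac{\Lambda}{|\Jac f(f^j(x'))|}\geq0,\qquad\text{so that}\qquad\sum_{j=0}^{n-1}a_j\leq n\log\Lambda-\log c.
\]

Let $0\leq j<m\leq n$. The sets $f^j(W_m)$ and $f^j(W_n)$ contain $f^j(x)$ and have diameter at most $C\lambda^{j-m}$. So $f^j(W_m)$ lies within $2C\lambda^{j-m}$ of $f^j(x')$. Call the pair $(j,m)$ {\em bad} if $f$ is not injective on $f^j(W_m)$. For a bad pair we have $2C\lambda^{j-m}\geq\kappa\Lambda e^{-a_j}$, and hence
\[
m-j\leq(a_j+C_1)/\log\lambda
\]
with a constant $C_1\geq0$.

Summing over $j$, we find at most $Qn$ bad pairs, with $Q>0$ independent of $x$ and $n$. So at least $n/2$ of the integers $m\in[1,n]$ occur as the second entry of at most $2Q$ bad pairs. The degree of $W_m$ is the product of the degrees of the maps $f:f^j(W_m)\to f^{j+1}(W_m)$. For these $m$ it is therefore at most $d^{2kQ}$. This proves (a).

The last assertion holds because a conjugacy preserves attracting sets and, by uniform continuity, the TCE condition.
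\end{proof}

\subsection{Non-wandering set and expanding sets}

\begin{proof}[Proof of Corollary \ref{cor-exp}]
By Theorem \ref{main}, $\PP^k\setminus J_k$ is the basin of an attracting set. The non-wandering points of the basin lie in that attracting set, which is compact and disjoint from $J_k$. This gives the first assertion.

An expanding set clearly misses $C(f)$. Conversely, let $L\subset J_k$ be compact, with $f(L)\subset L$ and $L\cap C(f)=\emptyset$. There is $\eta>0$ such that $f$ is injective on $B(x,\eta)$ for all $x\in L$. By exponential shrinking, after decreasing $\delta$ all the sets $W_n(x,\delta)$, $x\in J_k$, have diameter less than $\eta$. For $x\in L$ they then have degree one. The Cauchy estimates give
\[
\|(Df^n(x))^{-1}\|\leq C'\lambda^{-n}\qquad(x\in L,\ n\geq0),
\]
where $\lambda$ is the rate of shrinking and does not depend on $L$. So $L$ is expanding.

A cycle in $J_k$ contains no critical point, since otherwise its stable manifold would contain a Fatou disk meeting $J_k$. Applying the last estimate to the cycle gives the bound on its eigenvalues.
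\end{proof}

\section{Further discussion}

The TCE condition is necessary for conclusion (3) of Theorem \ref{main}, but not for (1) and (2), as the Feigenbaum polynomial shows. In the proof of Theorem \ref{nodisk}, the density of $\cT(x)$ is used only to obtain inequality (iii). We do not know whether Fatou disks are still excluded if one only assumes that $\cT(x)$ is infinite for every $x\notin\cB(\cA)$.

In dimension one, a rational map is TCE as soon as its cycles in the Julia set repel at a uniform exponential rate \cite{PRS}. Corollary \ref{cor-exp} gives one implication in $\PP^k$. One may ask whether a map is TCE when all its cycles outside the basin of some proper attracting set repel at a uniform rate.

Finally, we have not studied the dynamics inside the basins, and in particular the intermediate Julia sets. Our hypotheses are imposed only outside $\cB(\cA)$. It would be interesting to find a topological condition of the same kind for saddle-type dynamics on an attracting set which is not algebraic.

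\end{document}
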